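# Jet Shapes in $ep$ and Hadron Collisions with Subleading Non-Global Logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the shape $\rho(r)$ of narrow, inclusively produced jets for inner radii $r\ll R$. We derive a resummation formula of next-to-next-to-leading logarithmic (NNLL) accuracy, in which the subleading non-global evolution is confined to a function that depends on neither the process nor the jet algorithm. The formula is evaluated analytically at two loops, with full colour, for quark and gluon jets and for the anti-$k_T$ and a seedless cone algorithm. This completes the logarithms $L=\ln(R^2/r^2)$ at relative order $\alpha_s^2$. It also determines all terms $\alpha_s^nL^k$ with $k\ge 2n-3$, one tower more than was known. The new coefficient depends on the slope of the jet spectrum. For a typical slope it reverses the sign of the two-loop single logarithm in the exponent.

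## 1 Introduction

The distribution of transverse energy inside a jet is one of the oldest probes of QCD radiation. Consider jets with radius $R$, transverse energy $E_T$ and rapidity $\eta$. Their shape $\rho(r,R,E_T,\eta)$ is the mean share of $E_T$ found within a distance $r$ of the jet axis. It has been measured at HERA, the Tevatron and the LHC.

The lowest non-trivial order was calculated by Ellis, Kunszt and Soper [1] for $p\bar p$ collisions. Klasen and Kramer [2] treated both photoproduction and $p\bar p$ collisions at this order. They described the ZEUS, CDF and D0 data by fitting the largest separation $R_{\rm sep}$ of two merged partons in each bin of $E_T$ and $\eta$, with values between $1.2R$ and $1.8R$.

At small $r$ the perturbative series contains terms $\alpha_s^nL^k$ with $L=\ln(R^2/r^2)$ and $k\le2n$. Their resummation was begun by Seymour [3] and continued in [4]. Beyond the leading terms one must include the recoil of the axis against soft radiation [5] and non-global logarithms [6]. Cal, Ringer and Waalewijn [7] did so at NLL′ accuracy, which fixes the towers $k\ge2n-2$. Mi and Wang [8] extended the global logarithms of the differential shape to NNLL, but kept only the leading non-global ones.

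The subleading non-global evolution itself is known and has been solved for energy flow into gaps [9–11]. To our knowledge it has not been matched to the jet shape, so that even the coefficient of $\alpha_s^2L$ has remained open. In this work we carry out the matching and calculate this coefficient. The main results are eqs. (10), (27) and (28).

Section 2 states the input and the jet algorithms and derives the NNLL formula. Its non-global part is evaluated at two loops in section 3. Section 4 contains the resulting jet shapes, two checks, and the dependence on the production process. We summarize in section 5.

## 2 Jet Shapes at Small Inner Radius

### 2.1 Theoretical Input

We consider massless partons and the standard, momentum-weighted jet axis. Powers of $r/R$ and of $R^2$ are neglected. The latter include soft radiation into the jet from distant colour dipoles, and with it the super-leading logarithms of hadron collisions. We write

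$$Q=E_TR,\qquad \bar\alpha(k)=\frac{\alpha_s(k)}{2\pi},\qquad \bar\alpha=\bar\alpha(Q),\qquad \beta_0=\frac{11C_A-4T_Rn_f}{6}.$$

The flavour of the jet is $a=q,g$, with $C_q=C_F$ and $C_g=C_A$.

Let a constituent $h$ carry the fraction $x_h$ of $E_T$ at a distance $\theta_h$ from the axis. Then

$$\rho(r)=E_Tr\int_0^\infty db\,J_1(bE_Tr)\,\tilde\rho(b),\qquad \tilde\rho(b)=\Big\langle\sum_hx_hJ_0(bE_T\theta_h)\Big\rangle. \tag{1}$$

The large logarithm in $b$ space is $\ell=\ln(Q^2b^2/b_0^2)$ with $b_0=2e^{-\gamma_E}$. An average over the direction of $\mathbf b$ is understood below.

Our first input is the factorization formula with multiple Wilson lines [12], in its form for transverse momenta [13, 8] and for clustered jets [14]:

$$\frac{d\sigma}{dE_Td\eta}\,\tilde\rho(b)=\sum_aD_a(b)\sum_{m\ge1}\big\langle H_{a,m}\otimes S_{a,m}(b)\big\rangle . \tag{2}$$

The brackets denote a colour trace, and the three factors are as follows.

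- $H_{a,m}$ is the cross section for $m$ energetic partons at mutual angles of order $R$, of which only the parton $a$ belongs to the jet. It does not depend on $b$.
- $S_{a,m}$ describes soft radiation from these partons and from one further Wilson line, which represents the rest of the event. Each soft particle in the jet is weighted with $u=e^{i\mathbf b\cdot\mathbf k}$, where $\mathbf k$ is its momentum transverse to the jet.
- $D_a$ is the energy-weighted, transverse-momentum-dependent collinear function.

A boost along the jet turns the cone into a hemisphere and gives the jet the energy $Q/2$. Let $S_a[u,v]$ be the soft function of two back-to-back Wilson lines in this frame, with weight $u$ for each particle inside the jet and $v$ for each particle outside. The rapidity regulator is taken to be symmetric between the hemispheres. We define

$$U_a=\frac{S_a[u,v]}{\sqrt{S_a[u,u]\,S_a[v,v]}},\qquad v=\exp\big(-e^{-\gamma_E}k/Q\big). \tag{3}$$

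The ultraviolet and rapidity divergences of each hemisphere cancel in this ratio, and $U_a=1+O(\bar\alpha^2)$.

Our second input is the product $D_a\sqrt{S_a[u,u]}$. It is the factor which each jet contributes to the back-to-back energy-energy correlation at c.m. energy $Q$. At NNLL and $\mu=Q$ it equals $e^{-\Phi_a}$, up to a $b$-independent factor, with [15]

$$\Phi_a=\int_{b_0^2/b^2}^{Q^2}\frac{dk^2}{k^2}\Big[A_a\ln\frac{Q^2}{k^2}-\gamma_a\bar\alpha(k)+B_a\bar\alpha^2(k)\Big], \tag{4}$$

$$A_a=C_a\big[\bar\alpha(k)+K\bar\alpha^2(k)+K_2\bar\alpha^3(k)\big],\qquad B_a=-\gamma_a^{(1)}+\beta_0(C_a\zeta_2-j_a). \tag{5}$$

The constants are

$$\begin{aligned}
&\gamma_q=\tfrac32C_F,\qquad\gamma_g=\beta_0,\qquad K=C_A\big(\tfrac{67}{18}-\zeta_2\big)-\tfrac{10}9T_Rn_f,\\
&\gamma_q^{(1)}=C_F^2\big(\tfrac38-3\zeta_2+6\zeta_3\big)+C_FC_A\big(\tfrac{17}{24}+\tfrac{11}3\zeta_2-3\zeta_3\big)-C_FT_Rn_f\big(\tfrac16+\tfrac43\zeta_2\big),\\
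&\gamma_g^{(1)}=C_A^2\big(\tfrac83+3\zeta_3\big)-\big(C_F+\tfrac43C_A\big)T_Rn_f,\\
&j_q=C_F(2-4\zeta_2),\qquad j_g=C_A\big(\tfrac{65}{36}-4\zeta_2\big)-\tfrac5{18}T_Rn_f .
\end{aligned}\tag{6}$$

$K_2$ is the third-order coefficient of transverse momentum resummation [16]. It first contributes at order $\bar\alpha^3\ell^2$, and its value is not needed below.

The production process enters through the parton spectra $s_i(E)=d\sigma_i/dE\,d\eta$ at the scale $Q$, with $s_q$ summed over quarks and antiquarks. In photoproduction they are sums of direct and resolved parts. They appear in the combination

$$w_{ai}(z)=\frac{s_i(E_T/z)}{z\,s_a(E_T)} . \tag{7}$$

For a splitting $i\to a(z)+c(1-z)$ we use the unregularized kernels

$$P_{qq}(z)=P_{gq}(1-z)=C_F\frac{1+z^2}{1-z},\quad P_{qg}=2T_Rn_f\big[z^2+(1-z)^2\big],\quad P_{gg}=2C_A\frac{(1-z+z^2)^2}{z(1-z)} .$$

Finally, $f_a$ denotes the NLO fraction of jets with flavour $a$. A jet of two partons is assigned the flavour of their parent.

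### 2.2 Jet Algorithms

The $R_{\rm sep}$ prescription refers to two partons and does not define jets at higher orders. We therefore use two infrared safe algorithms which realize its extreme values. The anti-$k_T$ algorithm [17] corresponds to $R_{\rm sep}=R$. The seedless cone algorithm [18] with progressive removal corresponds to $R_{\rm sep}=2R$. It takes the hardest stable cone as a jet, removes its particles, and repeats.

In both algorithms, soft particles affect each other's assignment only through corrections of the order of their energy fractions. A soft particle thus joins the jet if it lies in a region $\mathcal J$ fixed by the energetic partons. For an isolated parton at the origin of the $\eta$–$\phi$ plane, $\mathcal J$ is the disc $|\mathbf x|<R$.

Now place the parton $c$ at $\boldsymbol\theta$. It stays outside the jet if $\theta>\tau R$, and it can then take a part $\mathcal L$ of the disc away from $a$. With $\kappa=(1-z)/z$, the clustering rules give the following.

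- Anti-$k_T$: $\tau=1$, and $\mathcal L$ is the part of the disc with $|\mathbf x-\boldsymbol\theta|<\min(R,\kappa|\mathbf x|)$.
- Cone: $\tau=1/\max(z,1-z)$. For $z<\frac12$, $\mathcal L$ is the part of the disc with $|\mathbf x-\boldsymbol\theta|<R$. For $z>\frac12$ it is empty.

For $z\to1$, both algorithms have $\tau\to1$, and $\mathcal L$ disappears.

In a jet of two partons, the one with fraction $x$ lies at the distance $(1-x)\theta$ from the axis. With $p_a(x)=x\sum_cP_{ca}(x)$ and $\ln_+y=\max(\ln y,0)$, the lowest order shape is therefore

$$\rho_a=1-\bar\alpha\int_0^1dx\,p_a\ln_+\frac{(1-x)^2\tau^2R^2}{r^2}\;\simeq\;1+\bar\alpha\Big(-\frac{C_a}2L^2+\gamma_aL+\delta_a\Big). \tag{8}$$

The constant is $\delta_a=-2\int_0^1dx\,\{[p_a-2C_a/(1-x)]\ln(1-x)+p_a\ln\tau\}$, that is,

$$\begin{aligned}
\text{anti-}k_T:&\quad\delta_q=-\tfrac92C_F, &&\delta_g=-\tfrac{203}{36}C_A+\tfrac{41}{18}T_Rn_f,\\
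\text{cone}:&\quad\delta_q=-C_F\big(\tfrac32+2\zeta_2+3\ln2\big), &&\delta_g=-2C_A(1+\zeta_2)+T_Rn_f-2\beta_0\ln2 .
\end{aligned}\tag{9}$$

The first line agrees with eq. (2.15) of [7].

### 2.3 Resummation at NNLL

We shall show that, at NNLL accuracy,

$$\tilde\rho(b)=\sum_af_a\,(1+\bar\alpha\delta_a)\,e^{-\Phi_a}\,\big[U_a+\bar\alpha M_a\big], \tag{10}$$

$$\begin{aligned}
M_a=\int_{R^2}^\infty\frac{d\theta^2}{\theta^2}\bigg\{&\int_0^1dz\Big[\sum_iP_{ai}w_{ai}\,\Theta(\theta-\tau R)\,V_{ai}(z,\theta)-\frac{2C_a}{1-z}V_{aa}(1,\theta)\Big]\\
&+C_a\ln\frac{\theta^2}{R^2}\,V_{aa}(1,\theta)\bigg\}.
\end{aligned}\tag{11}$$

Here $\hat S_m=S_{a,m}/\sqrt{S_a[u,u]}$, and $V_{ai}$ is the leading logarithmic part of $\hat S_2-\hat S_1$ for the splitting $i\to a+c$.

Divide the soft functions in (2) by $\sqrt{S_a[u,u]}$ and multiply $D_a$ by the same factor. The latter product gives $e^{-\Phi_a}$. Radiation close to the jet axis sees only the charge $C_a$, whatever the value of $m$. Double logarithms and rapidity divergences therefore cancel in $\hat S_m$. At $\mu=Q$ it is a series in $\bar\alpha^n\ell^k$ with $k\le n$, and we need the terms with $k\ge n-1$.

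The function $H_{a,m}$ is of relative order $\bar\alpha^{m-1}$ and contains no $\ell$. As for gap observables [10, 11], only $m=1,2$ contribute at this accuracy. Adding and subtracting $\hat S_1$ in the term $m=2$ gives

$$\frac1{s_a}\sum_m\langle H_{a,m}\otimes\hat S_m\rangle=(1+\bar\alpha h)\,\hat S_1+\bar\alpha\int dz\int_{\theta>\tau R}\frac{d\theta^2}{\theta^2}\sum_iP_{ai}w_{ai}V_{ai}, \tag{12}$$

where $h$ is independent of $b$. Linear gluon polarization survives the azimuthal average only with one power of $\bar\alpha$ from $D_g$ and one from $H_{g,2}$, which is beyond NNLL.

For $bQ\gg1$ the function $S_a[u,v]$ factorizes in the same way [19]. Its hard functions describe eikonal emission outside the disc with weight $v$. Its soft functions are the $S_{a,m}$ of the full disc. Hence

$$U_a=(1+\bar\alpha h')\,\hat S_1+2\bar\alpha C_a\int\frac{dk}k\,v(k)\int_{\theta>R}\frac{d\theta^2}{\theta^2}\,V_{aa}(1,\theta). \tag{13}$$

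The integrals in (12) and (13) have a soft singularity which is removed by renormalization. For $k=E_T\theta(1-z)/z\to0$ their integrands coincide, also in $d$ dimensions, so they receive the same subtraction. Their difference can thus be evaluated in four dimensions with a common cut $1-z>\epsilon$. With this cut,

$$\int_{E_T\theta\epsilon}^\infty\frac{dk}k\,v(k)=\int_0^{1-\epsilon}\frac{dz}{1-z}-\ln\frac\theta R+O(\epsilon).$$

Eliminating $\hat S_1$ between (12) and (13) now gives $U_a+\bar\alpha M_a$, multiplied by a $b$-independent factor. The bracket equals $1+O(\bar\alpha^2)$, so this factor is fixed for each flavour by (8). This establishes (10). The integral (11) converges at $z\to1$ by section 2.2. It converges at large $\theta$ because a distant parton merges with the rest of the event, so that $V_{ai}$ falls like a power of $R/\theta$.

The two non-global terms in (10) have different roles. $U_a$ is a pure Wilson line quantity with no collinear singularities, governed by the next-to-leading soft evolution of [9–11]. It is the same for every process and for both algorithms.

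$M_a$ carries the process and algorithm dependence, and it requires only the leading evolution in

$$t=\int_{b_0^2/b^2}^{Q^2}\frac{dk^2}{k^2}\,\bar\alpha(k).$$

At large $N_c$ this is the equation of Banfi, Marchesini and Smye [20], with the global part removed and $G_{pq}=1$ at $t=0$:

$$\partial_tG_{pq}=N_c\!\int\!\frac{d^2x}{2\pi}\bigg\{\frac{|\mathbf p-\mathbf q|^2}{|\mathbf x-\mathbf p|^2|\mathbf x-\mathbf q|^2}\big[\Theta(\mathbf x\notin\mathcal J)\,G_{px}G_{xq}-G_{pq}\big]+\delta_{p0}\frac{\Theta(R-|\mathbf x|)}{|\mathbf x|^2}G_{pq}\bigg\}. \tag{14}$$

The rest of the event sits at infinity. For $ai=qq,\,qg,\,gq,\,gg$ the function $\hat S_2$ is $G_{0\theta}G_{\theta\infty}$, $G_{0\infty}G_{\theta\infty}$, $G_{0\theta}G_{0\infty}$ and $G_{0\theta}G_{\theta\infty}G_{0\infty}$, respectively. The function $\hat S_1$ is $G_{0\infty}$ for quarks and $G_{0\infty}^2$ for gluons, evaluated for the full disc. The large-$N_c$ limit is not used in the rest of the paper.

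## 3 Results for the Non-Global Terms at Two Loops

### 3.1 Two Soft Partons

By non-abelian exponentiation, $\ln S_a$ at two loops contains only single emissions and correlated pairs. Configurations confined to one hemisphere cancel in (3). As for the hemisphere mass distribution [21], only pairs with parton 1 inside and parton 2 outside remain. Reflection symmetry gives

$$\ln U_a=\int dW\big(u_1v_2-\tfrac12u_1u_2-\tfrac12v_1v_2\big)=-\frac12\int dW\,(u_1-v_1)(u_2-v_2). \tag{15}$$

Let $\Delta>0$ and $\phi$ be the differences in rapidity and azimuth about the jet axis. Put $\lambda=\ln(k_1/k_2)$, $X=\cosh\Delta-\cos\phi$ and $Y=\cosh\Delta+\cosh\lambda$. For two Wilson lines, the tree-level double-soft matrix elements [22] read

$$\begin{aligned}
dW&=16\,\bar\alpha^2C_a\;\Delta\,d\Delta\,\frac{dk_1}{k_1}\frac{dk_2}{k_2}\frac{d\phi_1}{2\pi}\frac{d\phi_2}{2\pi}\,(g_0+g_1),\qquad g_0=C_A\frac{\cos\phi}{2X},\\
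g_1&=C_A\Big[\frac{\sinh^2\Delta}{8X^2Y^2}-\frac{1+\cosh\Delta\cos\phi}{4XY}\Big]+T_Rn_f\Big[\frac1{4XY}-\frac{\sinh^2\Delta}{4X^2Y^2}\Big].
\end{aligned}\tag{16}$$

The factor $\Delta$ is the rapidity range over which the pair straddles the boundary. With $\partial=b\,\partial_b=2\partial_\ell$, eq. (15) gives

$$\partial\ln U_a=-\int dW\,(\partial u_1)(u_2-v_2).$$

The term $g_0$ does not depend on $k_1$ or $k_2$. Only its azimuthal average contributes, because $\int\partial J_n(bk_1)\,dk_1/k_1=-\delta_{n0}$. This average is $C_A/(e^{2\Delta}-1)$, and its integral with $\Delta\,d\Delta$ is $C_A\zeta_2/4$. Furthermore, $\int[J_0(bk)-v]\,dk/k=-\ell/2$. So $g_0$ contributes $-2\bar\alpha^2C_aC_A\zeta_2\ell$ to $\partial\ln U_a$.

The term $g_1$ falls like $e^{-|\lambda|}$, so that $v_2\to1$ up to powers of $1/(bQ)$. It is also even in $\lambda$. We may thus replace $(\partial u_1)(u_2-1)$ by $\frac12\partial[(1-u_1)(1-u_2)]$. This is a total derivative in the common scale of $k_1$ and $k_2$, and it integrates to $\frac12$. So $g_1$ contributes $-8\bar\alpha^2C_aI[g_1]$, where

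$$I[g]=\int_0^\infty\Delta\,d\Delta\int_{-\infty}^\infty d\lambda\int\frac{d\phi}{2\pi}\,g .$$

The integrals over $\lambda$ and $\phi$ follow from $\int d\lambda/Y=2\Delta/\sinh\Delta$, from $\int d\phi/(2\pi X)=1/\sinh\Delta$, and from their derivatives with respect to $\cosh\Delta$. We find

$$\begin{aligned}
I\Big[\frac1{XY}\Big]&=2\int_0^\infty\frac{\Delta^2\,d\Delta}{\sinh^2\Delta}=2\zeta_2,\\
I\Big[\frac{\cosh\Delta\cos\phi}{XY}\Big]&=2\int_0^\infty d\Delta\,\Delta^2\coth\Delta\,(\coth\Delta-1)=2\zeta_2-\zeta_3,\\
I\Big[\frac{\sinh^2\Delta}{X^2Y^2}\Big]&=2\int_0^\infty d\Delta\,\Delta(\Delta\coth\Delta-1)\frac{\cosh\Delta}{\sinh^3\Delta}=\frac{1+2\zeta_2}3 .
\end{aligned}\tag{17}$$

Collecting both contributions and integrating over $\ell$, we obtain

$$U_a=1+\bar\alpha^2C_a\Big\{-\frac{C_A\zeta_2}2\,\ell^2+\Big[2\beta_0\zeta_2-C_A\zeta_3-\frac{C_A-2T_Rn_f}6\Big]\ell+\text{const}\Big\}. \tag{18}$$

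### 3.2 An Energetic Parton next to the Jet

After the splitting $i\to a+c$, a soft gluon is emitted at $\mathbf x$ with probability $4\bar\alpha\,W\,(dk/k)\,d^2x/2\pi$, where

$$W=\frac{d_a}{|\mathbf x|^2}+\frac{d_c}{|\mathbf x-\boldsymbol\theta|^2}+\frac{d_0\,\theta^2}{|\mathbf x|^2|\mathbf x-\boldsymbol\theta|^2}. \tag{19}$$

Colour conservation fixes the dipole charges through

$$d_a+d_0=C_a,\qquad d_c+d_0=C_c,\qquad d_a+d_c=C_i.$$

Since $W$ is the square of the eikonal current, it is non-negative.

To first order in $t=\bar\alpha\ell$,

$$V_{ai}=-2t\int_{|\mathbf x|<R}\frac{d^2x}{2\pi}\Big(W-\frac{C_a}{|\mathbf x|^2}\Big)+2t\int_{\mathcal L}\frac{d^2x}{2\pi}\,W .$$

For $|\mathbf x|<\theta$ the azimuthal average of $W$ is $C_a/|\mathbf x|^2+C_c/(\theta^2-|\mathbf x|^2)$. The first term therefore equals $tC_c\ln(1-R^2/\theta^2)$. The two angular integrals in (11) become

$$\int_{\theta>\tau R}\frac{d\theta^2}{\theta^2}V_{ai}=-t\big[C_c\,{\rm Li}_2(\tau^{-2})-\Lambda_{ac}\big],\qquad
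\int_{\theta>R}\frac{d\theta^2}{\theta^2}\ln\frac{\theta^2}{R^2}\,V_{aa}(1,\theta)=-tC_A\zeta_3, \tag{20}$$

where $\Lambda_{ac}\ge0$ is the contribution of $\mathcal L$.

To calculate it, use complex coordinates and put $x=\theta\xi$ and $m=\max(|\xi|,|1-\xi|)$. The measure $W\,d^2x$ is scale invariant. At fixed $\xi$, the angle $\theta$ runs from $\tau R$ to $R/m$. Thus

$$\Lambda_{ac}=\frac2\pi\int d^2\xi\;W\big|_{\theta=1}\,\ln_+\frac1{\tau m}\times\begin{cases}\Theta(\kappa|\xi|-|1-\xi|)&\text{anti-}k_T,\\ \Theta(\frac12-z)&\text{cone.}\end{cases} \tag{21}$$

*Anti-$k_T$ jets.* Substitute $1-1/\xi=se^{i\varphi}$ and $Z=|1-se^{i\varphi}|^2=1/|\xi|^2$. The constraint in (21) becomes $s<\kappa$. For $\kappa\le1$ we have $m=|\xi|$, and

$$\kappa\frac{d\Lambda_{ac}}{d\kappa}=\frac1\pi\int_{Z>1}d\varphi\,\Big[d_0+\frac{d_as^2+d_c}Z\Big]\ln Z\;\bigg|_{s=\kappa}. \tag{22}$$

Define

$$\psi(s)=2\arcsin\frac s2,\qquad \omega(s)=\frac{s\,[\pi-3\psi(s)]}{1-s^2},\qquad \Pi=\frac{1-s^2}Z .$$

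The region $Z>1$ is $|\varphi|>(\pi-\psi)/2$ and has length $\pi+\psi$. A primitive of $\Pi$ is $\varphi-2\arg(1-se^{i\varphi})$, and $1-se^{i\varphi}=e^{\mp i\psi}$ at the end points. The integral of $\Pi$ over the region is therefore $\pi-3\psi$. We also use the identities

$$s\partial_s\ln Z=1-\Pi,\qquad s\partial_s\Pi=\partial_\varphi^2\ln Z,\qquad \Pi^2+(\partial_\varphi\ln Z)^2=2\,\frac{1+s^2}{1-s^2}\,\Pi-1 .$$

Since $\ln Z$ vanishes at the end points, neither differentiation in $s$ nor integration by parts in $\varphi$ produces boundary terms. It follows that

$$\frac d{ds}\int_{Z>1}d\varphi\,\ln Z=\frac{4\psi}s,\qquad\frac d{ds}\int_{Z>1}d\varphi\,\Pi\ln Z=4\Big(\frac\psi s-\omega\Big). \tag{23}$$

Both integrals vanish at $s=0$. Inserting them in (22) and exchanging the order of integration gives, for $\kappa<1$,

$$\Lambda_{ac}(\kappa)=\frac4\pi\int_0^\kappa ds\,\bigg[\Big(C_c\frac\psi s-d_c\,\omega\Big)\ln\frac\kappa s+\frac{C_i}2\Big(\frac\psi s-\omega\Big)\ln\frac{1-s^2}{1-\kappa^2}\bigg]. \tag{24}$$

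Every point in the overlap of the two discs is lost by exactly one of the two partons. For $\kappa>1$ we therefore have

$$\Lambda_{ac}(\kappa)=\Lambda_\infty-\Lambda_{ca}(1/\kappa),$$

where $\Lambda_\infty$ is the integral over the whole overlap, given in (26).

*Cone jets.* A level set of $m$ consists of the arc $\xi=me^{i\varphi}$ with $|\varphi|<\chi=\arccos(1/2m)$, and of its mirror image under $\xi\to1-\xi$. The same primitive as above gives $\int d\varphi/|1-\xi|^2=6\chi/(1-m^2)$ on this arc. Adding the two arcs, we find

$$\Lambda_{ac}=\Theta\big(\tfrac12-z\big)\,\frac4\pi\int_{1/2}^{1-z}\frac{dm}m\,\ln\frac{1-z}m\,\arccos\frac1{2m}\,\Big[\frac{3(C_a+C_c)}{1-m^2}-2C_i\Big]. \tag{25}$$

At $z=0$ this is $\Lambda_\infty$. In (25) its coefficient of $C_i$ is $-\frac4\pi\int_0^{\pi/3}d\chi\,\ln^2(2\cos\chi)$. The coefficient of $C_a+C_c$ is more easily read from the $d_0$ term of $\Lambda_\infty=\Lambda_{ac}(1)+\Lambda_{ca}(1)$. By (22) and (23) it is $\frac2\pi\int_0^{\pi/3}d\psi\,\ln^2(2\sin\frac\psi2)$. These standard log-sine integrals equal $\pi^3/108$ and $7\pi^3/108$, respectively, so

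$$\Lambda_\infty=\frac{\pi^2}{54}\,(7C_a+7C_c-2C_i). \tag{26}$$

## 4 Results for Jet Shapes in $ep$ and Hadron Collisions

### 4.1 Logarithmic Coefficients

Combining (11), (18) and (20), we obtain

$$U_a+\bar\alpha M_a=1+\bar\alpha^2\Big(-\frac12C_aC_A\zeta_2\,\ell^2+\nu_a\,\ell+\text{const}\Big)+O(\bar\alpha^3).$$

The double logarithm is that of Dasgupta and Salam [6]. The new coefficient is

$$\boxed{\begin{aligned}\nu_a={}&C_a\Big[2\beta_0\zeta_2-2C_A\zeta_3-\frac{C_A-2T_Rn_f}6\Big]\\&-\int_0^1dz\,\bigg\{\sum_iP_{ai}(z)\,w_{ai}(z)\Big[C_c\,{\rm Li}_2(\tau^{-2})-\Lambda_{ac}\Big]-\frac{2C_aC_A\zeta_2}{1-z}\bigg\}.\end{aligned}}\tag{27}$$

Here $C_c=C_A$ for $i=a$ and $C_c=C_F$ otherwise.

The transform (1) maps $e^{y\ell}$ to $e^{yL}e^{2\gamma_Ey}\,\Gamma(1+y)/\Gamma(1-y)$. On powers of $\ell$ it therefore acts as $1-\frac23\zeta_3\partial_\ell^3+O(\partial_\ell^5)$, evaluated at $\ell=L$. Writing $\rho=\sum_af_a\rho_a$, the second-order term which follows (8) is

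$$\begin{aligned}
\rho_a^{(2)}=\bar\alpha^2\bigg\{&\frac{C_a^2}8L^4-C_a\Big(\frac{\gamma_a}2+\frac{\beta_0}3\Big)L^3+\frac12\Big[\gamma_a(\gamma_a+\beta_0)-C_a(\delta_a+K+C_A\zeta_2)\Big]L^2\\
&+\Big[\gamma_a\delta_a-2\zeta_3C_a^2-B_a+\nu_a\Big]L+\text{const}\bigg\}.
\end{aligned}\tag{28}$$

The constant drops out of $d\rho/dr$. Eq. (28) thus gives every leading-power term of the differential jet shape at its next-to-leading order.

For the corresponding all-order statement we need one more published result. The leading non-global terms in the exponent are $-\frac12C_aC_A\zeta_2t^2+\frac16C_aC_A^2\zeta_3t^3+O(t^4)$ with full colour [23]. The gluon case follows from the quark case by Casimir scaling. Then

$$\rho_a=\Big(1-\frac{2\zeta_3}3\partial_\ell^3\Big)(1+\bar\alpha\delta_a)\exp\Big[-\Phi_a-\frac{\zeta_2}2C_aC_At^2+\frac{\zeta_3}6C_aC_A^2t^3+\bar\alpha^2\nu_a\ell\Big]\bigg|_{\ell=L}. \tag{29}$$

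The terms missing from the exponent are a constant at $n=2$, terms $\bar\alpha^3\ell^k$ with $k\le2$, and terms $\bar\alpha^n\ell^k$ with $k\le n$ for $n\ge4$. All of them satisfy $k\le2n-4$. This property is preserved by multiplication with the remaining series and by differentiation. Hence (29) gives all terms $\bar\alpha^nL^k$ with $k\ge2n-3$ exactly.

### 4.2 Comparison with Earlier Two-Loop Calculations

The hemisphere soft function of [21] measures $ke^{-|y|}$ instead of $k$, where $y$ is the rapidity. This shifts the logarithm by $|y_1|-|y_2|$, which is odd under reflection and integrates to zero. Its non-global logarithms must therefore agree with (18) when the logarithm of the scale ratio is identified with $\ell/2$. The published single-logarithmic coefficient is

$$\frac{\bar\alpha^2}9\big[C_FC_A(11\pi^2-3-18\zeta_3)+C_FT_Rn_f(6-4\pi^2)\big],$$

in agreement with (18).

The method of section 3.2 can be tested on the narrow cone jets of [12]. There both energetic partons lie inside the cone, and the soft gluon is measured outside. The $C_A$ part of the same eikonal integral then gives $C_AF(z)$ in place of the square bracket in (20), with

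$$F={\rm Li}_2(\tau^2z^2)-{\rm Li}_2\big(-\tau^2z(1-z)\big),\qquad\tau=1/\max(z,1-z).$$

The analogue of the integral in (27) is

$$-4\int_0^1dz\,\frac{(1+z^2)F(z)-2\zeta_2}{1-z}=-2+\frac{\pi^2}2+4\ln2+6\ln^22, \tag{30}$$

where the factor 4 converts to an expansion in $\alpha_s/4\pi$. This reproduces the single pole of $M_A$ in eq. (B9) of the first paper in [12], apart from its $\zeta_3$ term. That term also involves the eikonal limit away from four dimensions and is not tested here.

### 4.3 Dependence on the Production Process

In [7, 8] the process affects the normalized shape only through the quark and gluon fractions. Eq. (27) shows that this is no longer true at order $\alpha_s^2L$. For spectra $s_i\propto E^{-N}$ we have $w_{aa}=z^{N-1}$, and at large $N$

$$\nu_a=2C_aC_A\zeta_2\ln N+O(1). \tag{31}$$

A steep spectrum disfavours energetic partons next to the jet, and fewer soft gluons are then radiated into it. The slope varies with $E_T$, with $\eta$, and between direct and resolved photoproduction. Jets of the same flavour and the same $E_TR$ therefore have different shapes in these samples. For steep spectra the leading-power approximation requires $r\ll R/N$.

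Since $\Lambda_{ac}\ge0$ and $\tau\ge1$, setting $\Lambda_{ac}=0$ and $\tau=1$ in (27) gives a lower bound on $\nu_a$ for both algorithms. As an example take $s_q=s_g\propto E^{-5}$ and $n_f=5$. The $z^4$ moments of $P_{qq}$, $P_{qg}$, $P_{gg}$ and $P_{gq}$, with $2C_a/(1-z)$ subtracted in the diagonal integrands, are

$$-\tfrac{68}{15}C_F,\qquad\tfrac{16}{105}n_f,\qquad-\tfrac{464}{105}C_A,\qquad\tfrac4{15}C_F.$$

They lead to

$$\nu_q>26.8\,C_F,\quad\nu_g>27.2\,C_A,\qquad\text{whereas}\qquad B_q\simeq16.8\,C_F,\quad B_g\simeq11.1\,C_A. \tag{32}$$

The coefficient of $\bar\alpha^2\ell$ in the exponent is $\nu_a-B_a$. In this example it has the opposite sign to its global part $-B_a$. Moreover, $\nu_a\ell$ exceeds the magnitude $2.47\,C_a\ell^2$ of the leading non-global term for all $0<\ell<10.8$, which corresponds to $r/R\gtrsim0.005$. In that range the leading term alone is a poor approximation to the two-loop non-global logarithms.

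## 5 Summary

Starting from the established factorization of narrow jets, we have derived the NNLL formula (10) for the jet shape. It reduces the subleading non-global effects to a universal Wilson line function and a convergent integral over leading logarithmic solutions. We have calculated the logarithms of both at two loops, including the deformation of the jet boundary by a neighbouring parton. This yields the coefficient of $\alpha_s^2L$ and, through (29), a fourth tower of logarithms at all orders, with no fitted merging parameter. At this accuracy the shapes of quark and gluon jets depend on the spectrum from which the jets are selected.

The results hold at parton level and at leading power in $r/R$ and $R^2$. We have not calculated the two-loop constant, and we have not solved the evolution equations for $U_a$ and $V_{ai}$ numerically. A comparison with data at full NNLL accuracy requires these solutions, together with power corrections and non-perturbative effects.

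## References

[1] S.D. Ellis, Z. Kunszt, D.E. Soper, Phys. Rev. Lett. 69 (1992) 3615.

[2] M. Klasen, G. Kramer, hep-ph/9701247.

[3] M.H. Seymour, Nucl. Phys. B513 (1998) 269.

[4] H.-n. Li, Z. Li, C.-P. Yuan, Phys. Rev. Lett. 107 (2011) 152001; Y.-T. Chien, I. Vitev, JHEP 12 (2014) 061.

[5] Z.-B. Kang, F. Ringer, W.J. Waalewijn, JHEP 07 (2017) 064.

[6] M. Dasgupta, G.P. Salam, Phys. Lett. B512 (2001) 323.

[7] P. Cal, F. Ringer, W.J. Waalewijn, JHEP 05 (2019) 143, arXiv:1901.06389.

[8] Z. Mi, Z. Wang, arXiv:2507.21613.

[9] S. Caron-Huot, JHEP 03 (2018) 036.

[10] A. Banfi, F.A. Dreyer, P.F. Monni, JHEP 10 (2021) 006; JHEP 03 (2022) 135.

[11] T. Becher, T. Rauh, X. Xu, JHEP 08 (2022) 134; T. Becher, J. Haag, N. Schalch, arXiv:2609.09104.

[12] T. Becher, M. Neubert, L. Rothen, D.Y. Shao, arXiv:1508.06645; JHEP 11 (2016) 019.

[13] Z.-B. Kang, D.Y. Shao, F. Zhao, arXiv:2007.14425.

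[14] T. Becher, J. Haag, arXiv:2309.17355.

[15] D. de Florian, M. Grazzini, Nucl. Phys. B704 (2005) 387; M.-X. Luo et al., JHEP 10 (2019) 083; JHEP 01 (2020) 040.

[16] T. Becher, M. Neubert, Eur. Phys. J. C71 (2011) 1665.

[17] M. Cacciari, G.P. Salam, G. Soyez, JHEP 04 (2008) 063.

[18] G.P. Salam, G. Soyez, arXiv:0704.0292; G.P. Salam, Eur. Phys. J. C67 (2010) 637.

[19] T. Becher, B.D. Pecjak, D.Y. Shao, JHEP 12 (2016) 018.

[20] A. Banfi, G. Marchesini, G. Smye, JHEP 08 (2002) 006.

[21] A. Hornig, C. Lee, I.W. Stewart, J.R. Walsh, S. Zuberi, JHEP 08 (2011) 054; R. Kelley, M.D. Schwartz, R.M. Schabinger, H.X. Zhu, Phys. Rev. D84 (2011) 045022.

[22] S. Catani, M. Grazzini, Nucl. Phys. B570 (2000) 287.

[23] K. Khelifa-Kerfa, Y. Delenda, JHEP 03 (2015) 094; for large $N_c$, M.D. Schwartz, H.X. Zhu, Phys. Rev. D90 (2014) 065004.
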